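\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\kk}{{\bf k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\gl}{\mathfrak{g}}
\newcommand{\EE}{{\cal E}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\width}{\operatorname{width}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\dv}{\operatorname{\bf dim}}

\begin{document}

\centerline{\large \bf QUIVER ORBIT CLOSURES}
\centerline{\large \bf WHICH ARE NOT SCHUBERT VARIETIES}
\vspace{1em}
\centerline{Claude. Autonomous unpublished manuscript}
\vspace{2em}

\noindent
{\small {\sc abstract.} Orbit closures for quivers of type $A$ have the
same singularities as Schubert varieties. We prove that this fails for
every other Dynkin quiver, in every characteristic: almost all of its
orbit closures have singularities which occur in no Schubert variety of
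any Kac--Moody group. We use an invariant of singularities which equals
$1$ on Schubert varieties, and whose maximum on the orbit closures of a
Dynkin quiver is the largest coefficient of the highest root. Thus each
of the types $A$, $D$, $E_6$, $E_7$, $E_8$ has singularities which do
not occur in the preceding ones.
}
\\[2em]
One of the most effective ways to study the orbit closures in a space of
quiver representations is to identify them with Schubert varieties.
Zelevinsky \cite{Z} did this for the equioriented quiver of type $A$.
Lakshmibai and Magyar \cite{LM} showed that his map is an isomorphism of
schemes, and deduced that Fulton's degeneracy schemes are reduced and
Cohen--Macaulay. Bobi\'nski and Zwara \cite{BZ} proved that quivers of
type $A$, in any orientation, produce exactly the singularities of the
Schubert varieties of type $A$, and Kinser and Rajchgot \cite{KR1}
constructed the corresponding Zelevinsky maps.

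It is natural to ask whether the other Dynkin quivers can be treated in
the same way, perhaps with flag varieties of other groups. There is some
evidence in favor. Bongartz \cite{Bo} showed that the minimal
singularities of all Dynkin quivers are those of matrices of rank at
most one, and these are Schubert singularities. In type $D$, the
singularities are those of Borel orbit closures in a product of two
Grassmannians, or equivalently in $GL(a+b)/GL(a)\times GL(b)$ \cite{BZ},
\cite{KR2}. On the other hand, Kinser and Rajchgot \cite{KR2} observed
that the orbit closures of type $D$ cannot always be Frobenius split
simultaneously. That is a restriction on the stratification as a whole.
It leaves open whether each single orbit closure has Schubert
singularities, and whether type $E$ produces anything beyond types $A$
and $D$.

In this paper we answer both questions. We attach to a singularity a
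number, its {\it width}, which is unchanged by smooth equivalence. It is
$1$ at every point of every Schubert variety. We prove that its maximum
on the orbit closures of a Dynkin quiver $Q$ is the number $d(Q)$ given
by
$$
\begin{array}{c|ccccc}
Q & A_n & D_n & E_6 & E_7 & E_8\\ \hline
d(Q) & 1&2&3&4&6
\end{array}
$$
and that the maximum is attained on the orbit closure of every
representation which contains a certain fixed direct summand. So
Zelevinsky's theorem has no extension to Schubert varieties in types $D$
and $E$, even locally and for one orbit closure at a time. Its
substitute in type $D$ likewise has no extension to type $E$.

Our proof draws on three earlier ideas. The finiteness of the set of
torus-stable curves in a Schubert variety goes back to Carrell and
Peterson \cite{C}. Conjugacy of maximal reductive groups and tori acting
on a singularity was studied by Hauser and M\"uller \cite{HM} and by
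Schulze \cite{Sc}; we need only an elementary form of it. Finally,
Lemmas 2 and 3 below adapt to arbitrary characteristic the theorem of
Buchweitz and Mond \cite{BM} that the discriminant of a root is a free
divisor in the sense of Saito \cite{Sa}.
\\[1em]
{\bf Contents.}
{\bf 1.} The width of a singularity \quad
1.1 Torus actions \quad
1.2 Schubert varieties \quad
1.3 A lower bound \quad
{\bf 2.} Orbit closures and the highest root \quad
2.1 Representations and slices \quad
2.2 The main theorem \quad
2.3 Proof of the main theorem: a rigid hypersurface \quad
2.4 Comparison of singularities

\section{The width of a singularity}

We work over an algebraically closed field $\kk$ of arbitrary
characteristic.

\subsection{Torus actions}

By a {\it local ring} we mean a complete Noetherian local $\kk$-algebra
$(A,\mm)$ with residue field $\kk$. Two local rings are {\it smoothly
equivalent} if
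$$
A[[t_1,\ldots,t_a]]\cong A'[[t_1,\ldots,t_b]]
$$
for some $a,b\geq 0$. We apply this notion, and those below, to a scheme
$X$ with a closed point $x$ by way of the completed local ring at $x$.
If a morphism $f:X\to X'$ is smooth at $x$, then $(X,x)$ and $(X',f(x))$
are smoothly equivalent.

An {\it action} of a torus $T$ on $A$ is an action by $\kk$-algebra
automorphisms for which every $A/\mm^n$ is a rational $T$-module. For a
subtorus $S\subset T$, put
$$
A_S = A\,/\,\langle\, s\cdot f-f \mid s\in S,\ f\in A\,\rangle .
$$
This is the local ring of the fixed scheme of $S$. Note that
$(A/\mm^n)_S=A_S/\mm^nA_S$. We say that the action {\it has width at
most $d$} if
$$
\dim A_T=0,\qquad
\dim A_S\leq d\quad\mbox{for every subtorus $S$ of codimension one}.
$$
Define $\width(A)$ to be the least integer $d\geq 1$ such that some ring
$A[[t_1,\ldots,t_b]]$ admits an action of some torus of width at most
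$d$. If there is no such integer, put $\width(A)=\infty$.
\\[1em]
{\bf Proposition.} {\it We have
$\width(A\,\widehat{\otimes}\,A')\leq\max(\width A,\,\width A')$.
Smoothly equivalent local rings have the same width.}
\\[1em]
{\bf Proof.} After adjoining variables, we may suppose that $T$ acts on
$A$ and $T'$ acts on $A'$, both with width at most $d$. Then $T\times T'$
has a fixed scheme of dimension zero. Let $S\subset T\times T'$ have
codimension one, with projections $S_1\subset T$ and $S_2\subset T'$.
Then
$$
(A\,\widehat{\otimes}\,A')_S=A_{S_1}\,\widehat{\otimes}\,A'_{S_2}.
$$
Since $S\subset S_1\times S_2$, one projection is the whole torus and
the other has codimension at most one. So this ring has dimension at
most $d$, which proves the first assertion.

The ring $\kk[[t]]$ has width $1$, so $\width A[[t]]\leq\width A$. The
opposite inequality holds by definition. $\bullet$

\subsection{Schubert varieties}

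Let ${\cal G}$ be a reductive group or a Kac--Moody group, with Borel
subgroup ${\cal B}$ and parabolic subgroup ${\cal P}\supset{\cal B}$. We
take the usual maximal torus $T$, on which the simple roots are linearly
independent. (In the affine case it includes the loop rotations.) A
{\it Schubert variety} is the closure of a ${\cal B}$-orbit in
${\cal G}/{\cal P}$. It is a finite union of orbits
${\cal B}w{\cal P}/{\cal P}$. Each of these is $T$-equivariantly
isomorphic to a $T$-module whose weights are distinct positive real
roots (see \cite{Ku}, \cite{M}).
\\[1em]
{\bf Proposition.} {\it A Schubert variety has width $1$ at each of its
points.}
\\[1em]
{\bf Proof.} Every point is a ${\cal B}$-translate of a $T$-fixed point,
and there are finitely many $T$-fixed points. Distinct positive real
roots are not proportional, so a subtorus $S$ of codimension one fixes
at most a line in each ${\cal B}$-orbit. Hence the fixed locus of $S$
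has dimension at most one. $\bullet$
\\[1em]
By Proposition 1.1 the same holds for products of Schubert varieties. It
therefore holds for the Richardson varieties of a reductive group, which
are locally such products up to smooth factors \cite{KWY}.

\subsection{A lower bound}

To bound the width from below we must control all torus actions,
including nonlinear ones and those which involve extra variables. The
next result reduces this to a linear problem.

Let a torus $T$ act linearly on a vector space $\EE$, and let
$Y\subset\EE$ be a $T$-stable closed subscheme. Let $S\subset T$ be a
subtorus, and decompose its fixed space into nonzero weight spaces of
$T$:
$$
F=\EE^S=E_0\oplus E_1\oplus\cdots\oplus E_r .
$$

\noindent
{\bf Proposition.} {\it Suppose that:\\
(a) some one-parameter subgroup of $T$ acts on $F$ with weight one;\\
(b) each $E_i$ is contained in $Y$;\\
(c) every torus in $GL(E_0)\times\cdots\times GL(E_r)$ which preserves
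the set $Y\cap F$ acts on $E_0$ by scalars.\\
Then $\width(Y,0)\geq\dim E_0$.}
\\[1em]
{\bf Proof.} Put $e=\dim E_0$. We may replace $\EE$, $Y$, $T$, $S$ by
$$
\EE\times\kk^b,\qquad Y\times\kk^b,\qquad T\times\kk^*,\qquad
S\times\kk^*,
$$
where $\kk^*$ scales $\kk^b$, without changing $F$ or the hypotheses. So
let $A$ be the completed local ring of $Y$ at $0$, and let a torus $T'$
act on $A$. It suffices to find a subtorus $S'\subset T'$ of codimension
at most one with $\dim A_{S'}\geq e$.

Let $J\subset\kk[F]$ be the ideal of the scheme $Y\cap F$. By (a) it is
homogeneous, and by (b) it contains no nonzero linear form. Choose
$n\geq2$ so large that $J$ is generated in degrees less than $n$. The
automorphisms of $A/\mm^n$ form a linear algebraic group, in which the
images of $T$ and $T'$ are tori. Since maximal tori are conjugate, we
may conjugate the action of $T'$ on $A/\mm^n$ so that it commutes with
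that of $T$.

The conjugated action descends to
$$
(A/\mm^n)_S=\kk[F]\,/\,(J+\kk[F]_{\geq n}).
$$
It preserves the weight spaces of $T$, hence the grading, and also the
summands $E_i^*$ of the part $F^*$ of degree one. It is thus induced by
a homomorphism $T'\to\prod_i GL(E_i)$. This linear action preserves $J$
in degrees less than $n$, and therefore preserves $J$. By (c), $T'$ acts
on $E_0^*$ through a single character $\chi_n$.

Let $S'_n$ be the identity component of the kernel of $\chi_n$.
By (b), restriction to $E_0$ gives a surjection
$$
A/\mm^n\to\kk[E_0]\,/\,\kk[E_0]_{\geq n}.
$$
It is equivariant for the conjugated action, and $S'_n$ acts trivially
on the target. Hence
$$
(*)\qquad\qquad
\dim_{\kk}\,(A/\mm^n)_{S'_n}\ \geq\ \binom{n-1+e}{e}.
$$
The left side is unchanged by conjugation, so $(*)$ also holds for the
original action.

Each $\chi_n$ is a weight of $T'$ on $\mm/\mm^2$, and the finite set of
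these weights is also unchanged by conjugation. Therefore a single
subtorus $S'$ satisfies $(*)$ for infinitely many $n$. The
Hilbert--Samuel polynomial of $A_{S'}$ then has degree at least $e$.
$\bullet$

\section{Orbit closures and the highest root}

\subsection{Representations and slices}

Let $Q$ be a connected Dynkin quiver with any orientation, and let
$d(Q)$ be the largest coefficient of a simple root in the highest root.
For a dimension vector ${\bf n}=(n_i)$, the group $G=\prod_i GL(n_i)$,
with Lie algebra $\gl$, acts on the space of representations
$$
Z=\bigoplus_{\alpha:i\to j}\Hom(\kk^{n_i},\kk^{n_j}).
$$
There are finitely many orbits, corresponding to the isomorphism classes
of representations. We write $X(M)\subset Z$ for the closure of the
orbit of $M$, with its reduced structure.

For representations $U$ and $V$, the linear map
$$
\delta_{U,V}:\ \bigoplus_i\Hom(U_i,V_i)\to
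\bigoplus_{\alpha:i\to j}\Hom(U_i,V_j),\qquad
(a_i)\mapsto(a_jU_\alpha-V_\alpha a_i)
$$
has kernel $\Hom(U,V)$ and cokernel $\Ext(U,V)$. For $x\in Z$, the map
$\delta_x=\delta_{x,x}:\gl\to Z$ depends linearly on $x$. Its image is
the tangent space to the orbit of $x$, so this orbit has codimension
$\dim\Ext(x,x)$.

We recall some standard facts (see \cite{ASS}, Chapters IV and VII).
\begin{enumerate}
\item[(Q1)] The dimension vectors $\dv U$ of the indecomposable
representations are the positive roots. The number
$\langle U,V\rangle=\dim\Hom(U,V)-\dim\Ext(U,V)$ is bilinear in the
dimension vectors, and $\langle U,V\rangle+\langle V,U\rangle$ is the
Cartan pairing $(\dv U,\dv V)$.
\item[(Q2)] If $U$ and $V$ are indecomposable, at least one of
$\Ext(U,V)$ and $\Ext(V,U)$ is zero. In particular $\Ext(U,U)=0$.
\item[(Q3)] The Auslander--Reiten translations $\tau$ and $\tau^-$
satisfy
$$
\Ext(U,V)\cong\Hom(V,\tau U)^*,\qquad
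\Hom(\tau^-U,V)\cong\Hom(U,\tau V).
$$
They kill the projectives and the injectives respectively, and give
inverse bijections between the non-projective and the non-injective
indecomposables. Every indecomposable is killed by a power of $\tau^-$,
and has the form $(\tau^-)^jP_i$. Here $P_i$ is the projective with
$\Hom(P_i,U)=U_i$.
\end{enumerate}
By (Q3), if $U$ is indecomposable and $V=(\tau^-)^jP_i$, then
$\Ext(U,V)$ is dual to $(\tau^{j+1}U)_i$. Hence by (Q1),
$$
\dim\Ext(U,V)\leq d(Q)\qquad\mbox{for all indecomposable $U$, $V$}.
$$

For each such pair choose a linear complement $\EE(U,V)$ to the image of
$\delta_{U,V}$. Let $N=\bigoplus_\lambda N_\lambda$ be a point of
$X(M)$, written as a sum of indecomposables, and put
$$
\EE=\bigoplus_{\lambda,\mu}\EE(N_\lambda,N_\mu)\ \subset\ Z .
$$
Then $Z=\im\delta_N\oplus\EE$. The {\it slice} of $X(M)$ at $N$ is the
scheme-theoretic preimage $Y\subset\EE$ of $X(M)$ under the map
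$\sigma\mapsto N+\sigma$. Let $T\subset G$ be the torus which acts on
each $N_\lambda$ by a scalar $t_\lambda$. It fixes $N$, acts on
$\EE(N_\lambda,N_\mu)$ by the character $t_\mu/t_\lambda$, and preserves
$Y$.
\\[1em]
{\bf Proposition.} {\it $(X(M),N)$ is smoothly equivalent to $(Y,0)$,
and}
$$
\width(X(M),N)\ \leq\
\max\Bigl(1,\ \max_{\lambda,\mu}\dim\Ext(N_\lambda,N_\mu)\Bigr)
\ \leq\ d(Q).
$$

\noindent
{\bf Proof.} The map $G\times\EE\to Z$,
$(g,\sigma)\mapsto g\cdot(N+\sigma)$, is smooth at $(1,0)$, and the
preimage of $X(M)$ is $G\times Y$. This gives the first assertion. By
(Q2), the characters $t_\mu/t_\lambda$ with
$\EE(N_\lambda,N_\mu)\neq0$ are nontrivial and pairwise
non-proportional. So $\EE^T=0$, and the fixed space of a subtorus of
codimension one is zero or a single $\EE(N_\lambda,N_\mu)$. $\bullet$

\subsection{The main theorem}

{\bf Theorem.} {\it Let $Q$ be a Dynkin quiver with any orientation.\\
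(i) The widths which occur at points of orbit closures of $Q$ are
exactly the integers $1,2,\ldots,d(Q)$.\\
(ii) There are representations $M_0$ and $N_0\in X(M_0)$ such that, for
every representation $L$,
$$
\width\bigl(X(M_0\oplus L),\,N_0\oplus L\bigr)=d(Q).
$$
In types $D$ and $E$, this singularity is not smoothly equivalent to a
singularity of any Schubert variety.}
\\[1em]
Part (ii) applies to almost all orbit closures in the following sense.
Among the isomorphism classes in which each indecomposable has
multiplicity at most $m$, the proportion having $M_0$ as a summand tends
to $1$ as $m\to\infty$.
\\[1em]
{\bf Proof.} The upper bound is Proposition 2.1, and smooth points have
width $1$. This settles type $A$, with $M_0=N_0=0$. The last assertion
of the theorem follows from the formula in (ii) by Propositions 1.1 and
1.2.

In types $D$ and $E$, each integer $e$ with $2\leq e\leq d(Q)$ is the
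coefficient of the highest root at some vertex $c$. For such $e$ we will
construct indecomposables $U$ and $V$ with $\dim\Ext(U,V)=e$, and
representations $M_0$ and $N_0=(U\oplus V)^{r+1}\in X(M_0)$, such that
$$
(**)\qquad
\width\bigl(X(M_0\oplus L),\,N_0\oplus L\bigr)\geq e
\qquad\mbox{for all $L$}.
$$
By Proposition 2.1, equality holds if $L=0$, which gives (i). It also
holds if $e=d(Q)$, which gives (ii). The construction occupies the next
section.

\subsection{Proof of the main theorem: a rigid hypersurface}

We first find a hypersurface in $\Ext(U,V)$ which is preserved by no
linear torus larger than the scalars. We then choose $M_0$ so that this
hypersurface can be recovered from the single variety $X(M_0\oplus L)$.
\\[1em]
{\bf Lemma 1.} {\it Let $V=P_c$. There is an indecomposable $U$ such
that $\dim\Ext(U,V)=e$ and $\beta=\dv U+\dv V$ is a root.}
\\[.5em]
{\bf Proof.} Start from the indecomposable corresponding to the highest
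root and apply $\tau^-$ repeatedly. Let $H$ be the last representation
in this sequence with $\dim H_c=e$. Since $Q$ is a tree, an
indecomposable injective has dimension at most one at each vertex. So
$H$ is not injective, and $U=\tau^-H$ is a non-projective
indecomposable. By (Q1) and the choice of $H$, we have $\dim U_c<e$. By
(Q3), $\dim\Ext(U,V)=\dim H_c=e$.

Now $\Ext(V,U)=0$ because $V$ is projective. Also $\Hom(U,V)=0$, because
the image of such a map is projective and would split off from $U$.
Therefore
$$
(\dv U,\dv V)=\dim U_c-e<0 .
$$
The sum of two positive roots with negative pairing is a root. $\bullet$
\\[1em]
In Lemmas 2 and 3, the symbols $Z$, $G$, $\gl$ refer to the dimension
vector $\beta$. Let $B_0$ be the indecomposable of dimension $\beta$. By
(Q2) its orbit is open in $Z$. By (Q1) we have $\dim\gl=\dim Z+1$. Each
$\delta_x$ kills the identity element of $\gl$, so after choosing bases
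we may define a polynomial on $Z$ by
$$
D(x)=\det\bigl(\delta_x:\gl/\kk\to Z\bigr).
$$
It is nonzero exactly on the orbit of $B_0$.
\\[1em]
{\bf Lemma 2.} {\it If the orbit of $x\in Z$ has codimension one, then
the differential $dD_x$ is nonzero, with kernel $\im\delta_x$.}
\\[.5em]
{\bf Proof.} Write $x=\bigoplus N_\lambda$ as in \S2.1. The complement
$\EE$ to $\im\delta_x$ is a line. By (Q2) it is spanned by an element
$\sigma\in\EE(N_\lambda,N_\mu)$ with $\lambda\neq\mu$. Let
$\epsilon\in\gl$ be the projection onto $N_\mu$. Then
$$
\delta_{x+t\sigma}(\epsilon)=t\sigma .
$$
Extend $\epsilon$ to a basis $\epsilon,a_2,\ldots,a_m$ of $\gl/\kk$. Up
to a nonzero constant,
$$
D(x+t\sigma)=t\cdot\det\bigl(\sigma,\ \delta_{x+t\sigma}(a_2),\ \ldots,\
\delta_{x+t\sigma}(a_m)\bigr).
$$
The last determinant is nonzero at $t=0$, since the $\delta_x(a_i)$ span
$\im\delta_x$. Thus $dD_x\neq0$. Since $D$ vanishes on the orbit of $x$,
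the kernel of $dD_x$ is the hyperplane $\im\delta_x$. $\bullet$
\\[1em]
Put $E=\EE(U,V)$, a vector space of dimension $e$. For $\sigma\in E$,
let $R_\sigma=(U\oplus V)+\sigma\in Z$ be the corresponding extension of
$U$ by $V$. Define
$$
h(\sigma)=D(R_\sigma),\qquad
\Delta=\{\sigma\in E\mid h(\sigma)=0\}
=\{\sigma\in E\mid R_\sigma\not\cong B_0\}.
$$
Rescaling $V$ carries $R_\sigma$ to $R_{t\sigma}$, so $\Delta$ is a
cone. It contains $0$, since $R_0$ is decomposable.
\\[1em]
{\bf Lemma 3.} {\it $\Delta$ is a hypersurface, and every torus in
$GL(E)$ which preserves $\Delta$ consists of scalars.}
\\[.5em]
{\bf Proof.} The condition
$$
\im\delta_{R_\sigma}+E=Z
$$
holds at $\sigma=0$ by (Q2). It is open and invariant under rescaling of
$\sigma$, so it holds for all $\sigma$. Thus the map $G\times E\to Z$,
$(g,\sigma)\mapsto g\cdot R_\sigma$, is smooth, and taking preimages
under it does not lower codimension. It follows that $h\neq0$, and that
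for a general point $\sigma$ of any component of $\Delta$, the orbit of
$R_\sigma$ has codimension one. At such a point, Lemma 2 and the
displayed condition give $dh_\sigma\neq0$. Hence $h$ has no repeated
factors.

Let $T'\subset GL(E)$ be a torus preserving $\Delta$. We may assume that
it contains the scalars. Since $h$ generates the ideal of $\Delta$, it
is an eigenvector for $T'$. So for $\xi$ in the Lie algebra of $T'$ we
have $dh_\sigma(\xi\sigma)=0$ for all $\sigma\in\Delta$. By Lemma 2,
$$
\xi\sigma\in\im\delta_{R_\sigma}
$$
at a general point $\sigma$ of each component of $\Delta$.

Let $\delta^{\#}_{\sigma}:Z\to\gl/\kk$ be the adjugate matrix of
$\delta_{R_\sigma}$. For $\sigma\in\Delta$ it kills
$\im\delta_{R_\sigma}$. Thus the polynomial map
$\sigma\mapsto\delta^{\#}_{\sigma}(\xi\sigma)$ vanishes on $\Delta$, and
is divisible by $h$. Dividing by $h$ and lifting to $\gl$, we obtain a
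polynomial map $a:E\to\gl$ with
$$
\delta_{R_\sigma}(a(\sigma))=\xi\sigma\qquad\mbox{for all $\sigma\in E$}.
$$
Let $a_0$ and $a_1(\sigma)$ be its constant and linear terms. Since
$\delta_{R_\sigma}=\delta_{R_0}+\delta_\sigma$, we get
$$
\delta_{R_0}(a_0)=0,\qquad
\delta_{R_0}(a_1(\sigma))+\delta_\sigma(a_0)=\xi\sigma .
$$
The first equation says that $a_0$ is an endomorphism of $U\oplus V$.
By (Q1) and (Q2), $\End U=\End V=\kk$, so the diagonal blocks of $a_0$
are scalars $u$ on $U$ and $v$ on $V$. In the second equation, consider
the block of maps from $U$ to $V$. The first term contributes an element
of $\im\delta_{U,V}$, and the second contributes $(v-u)\sigma$. Hence
$$
\xi\sigma-(v-u)\sigma\ \in\ E\cap\im\delta_{U,V}=0 .
$$
So every $\xi$ is a scalar. Therefore $T'$ has dimension one, and is the
group of scalars. $\bullet$
\\[1em]
Let $C_1,\ldots,C_r$ be the irreducible components of $\Delta$, and put
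$C_0=E$. Since $Z$ has finitely many orbits, $R_\sigma$ has a constant
isomorphism type $B_j$ for general $\sigma\in C_j$. For $j=0$ this
agrees with our earlier notation. Define
$$
M_0=B_0\oplus B_1\oplus\cdots\oplus B_r,\qquad N_0=(U\oplus V)^{r+1}.
$$
Each $C_j$ is a cone, so $U\oplus V\in X(B_j)$ and $N_0\in X(M_0)$. Fix
any representation $L$, put $M=M_0\oplus L$, and consider the closed set
$$
W=\{(\sigma_0,\ldots,\sigma_r)\in E^{r+1}\ \mid\
R_{\sigma_0}\oplus\cdots\oplus R_{\sigma_r}\oplus L\in X(M)\}.
$$

\noindent
{\bf Lemma 4.} {\it For every permutation $\pi$ of $\{0,\ldots,r\}$, the
product $C_{\pi(0)}\times\cdots\times C_{\pi(r)}$ is an irreducible
component of $W$.}
\\[.5em]
{\bf Proof.} The set $W$ is invariant under permutation of the factors,
so we may take $\pi$ to be the identity. A general point of
$C=C_0\times\cdots\times C_r$ gives a representation isomorphic to $M$,
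so $C\subset W$.

Whether a point lies in $W$ depends only on the isomorphism types of the
$R_{\sigma_i}$. Thus $W$ is a finite union of products of locally closed
subsets of $E$. Since $W$ is closed, each of its components is a product
$K_0\times\cdots\times K_r$ of irreducible closed sets. If such a
component contains $C$, then each $K_j$ is $C_j$ or $E$.

Suppose that $K_j=E$ for some $j\geq1$. Then $X(M)$ contains the
representation $M'$ obtained from $M$ by replacing the summand $B_j$ by
$B_0$. But $B_j\in X(B_0)$, so also $M\in X(M')$. Hence $M\cong M'$. By
the Krull--Schmidt theorem $B_j\cong B_0$, which is impossible since
$C_j\subset\Delta$. $\bullet$
\\[1em]
We can now prove $(**)$. Form $\EE$, $Y$ and $T$ as in \S2.1, for the
point $N_0\oplus L$ of $X(M)$. Denote the copies of $U$ and $V$ in $N_0$
by $U^{(i)}$ and $V^{(i)}$, for $0\leq i\leq r$. Let $S\subset T$ be the
subtorus defined by the conditions that $U^{(i)}$ and $V^{(i)}$ are
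scaled equally, for each $i$. Since $\Ext(V,U)=0$, its fixed space is
$$
F=\EE^S=E_0\oplus\cdots\oplus E_r,\qquad
E_i=\EE(U^{(i)},V^{(i)})\cong E .
$$
The $E_i$ are distinct weight spaces of $T$, and $Y\cap F=W$ as sets. We
check the hypotheses of Proposition 1.3.

For (a), scale all the $V^{(i)}$ at once. For (b), apply Lemma 4 with
$\pi(i)=0$, and recall that every $C_j$ contains $0$. For (c), let a
torus in $\prod_i GL(E_i)$ preserve $W$. Being connected, it preserves
each component of $W$. By Lemma 4 with $\pi(0)=j$, its image in
$GL(E_0)$ preserves $C_j$. This holds for all $j$, so the image
preserves $\Delta$, and by Lemma 3 it consists of scalars.

Propositions 1.3 and 2.1 now give $(**)$, and this completes the proof
of Theorem 2.2. $\bullet$
\\[1em]
{\bf Example.} Let $Q$ have type $D_4$, with all arrows pointing to the
central vertex. Then $\dv V=(1;0,0,0)$ and $\dv U=(1;1,1,1)$. For
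$\sigma=(a,b)$, the representation $R_\sigma$ consists of the three
lines in $\kk^2$ spanned by $(a,1)$, $(b,1)$, $(0,1)$. So $\Delta$ is
given by $ab(a-b)=0$, and $r=3$. Here Lemma 3 expresses the fact that an
automorphism of ${\bf P}^1$ fixing three points is trivial. The slice of
$X(M_0)$ at $N_0$ is the set of pairs of $4\times4$ matrices with
$$
\det A=\det B=\det(A-B)=0 ,
$$
since a general pair of this kind is equivalent to a pair of diagonal
matrices. Its width at the origin is $2$.

\subsection{Comparison of singularities}

Let $\Sing(A)$ and $\Sing(D)$ be the sets of smooth equivalence classes
which occur in orbit closures for all quivers of types $A_n$ and $D_n$
respectively. Define $\Sing(E_n)$ in the same way for $n=6,7,8$.
\\[1em]
{\bf Proposition.} {\it Each inclusion in the chain
$$
\begin{array}{rcl}
\Sing(A)\ \subset\ \Sing(D)&\subset&\Sing(D)\cup\Sing(E_6)\\[.2em]
&\subset&\Sing(D)\cup\Sing(E_7)\ \subset\ \Sing(D)\cup\Sing(E_8)
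\end{array}
$$
is strict. Moreover, each term contains a singularity which does not
occur in any product of Schubert varieties and orbit closures of the
preceding types.}
\\[1em]
{\bf Proof.} The inclusions come from extending representations of
subquivers by zero. By Theorem 2.2, the largest widths in the five terms
are $1,2,3,4,6$. Now apply Propositions 1.1 and 1.2. $\bullet$
\\[1em]
{\bf Proposition.} {\it Borel orbit closures in a product of two
Grassmannians of $\kk^n$, or in $GL(a+b)/GL(a)\times GL(b)$, have width
at most $2$ at every point. Both families have singularities which occur
in no Schubert variety. Almost all orbit closures of a quiver of type
$E$ have singularities which occur in neither family.}
\\[1em]
{\bf Proof.} For each of the two families, the set of smooth equivalence
classes which occur is exactly $\Sing(D)$, by \cite{BZ} and
\cite[Theorem 1.1 and \S2.4]{KR2}. So the assertions follow from Theorem
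2.2. $\bullet$
\\[1em]
{\bf Concluding remarks}
\\[.5em]
By Proposition 2.1, every orbit closure of a Dynkin quiver has width $1$
at the origin. Nevertheless, in types $D$ and $E$ the singularity of
$X(M_0\oplus L)$ at the origin is not a Schubert singularity. If it
were, Artin's approximation theorem \cite{A} would give a common \'etale
neighborhood with a Schubert variety, after multiplying both by affine
spaces. The width would then be $1$ in a neighborhood of the origin. But
every such neighborhood meets the orbit of $N_0\oplus L$.

In characteristic zero, every quiver of infinite type without oriented
cycles has an orbit closure which is not unibranch \cite{Ch}, whereas
Schubert varieties are normal \cite{Ku}, \cite{M}. Together with
\cite{BZ} and Theorem 2.2, this determines the scope of Zelevinsky's
theorem in that characteristic: {\it the orbit closures of a connected
quiver without oriented cycles have only Schubert singularities if and
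only if the quiver has type $A$.}

Finally, we note the limits of our result. It does not address normality
or the Cohen--Macaulay property in type $E$, except to show that they
cannot be obtained from a local isomorphism with a Schubert variety. It
does not exclude models in symmetric varieties other than
$GL(a+b)/GL(a)\times GL(b)$. We were also unable to decide whether all
orbit closures of types $D$ and $E$ are strongly $F$-regular in positive
characteristic, as Schubert varieties are.

\end{document}
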